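\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ba}{\mathbf{a}}

\title[A Short Proof of a Quantitative Steinitz Theorem]
{A Short Proof of the Quantitative Steinitz Theorem for Plane Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pak and Wilson showed that a plane triangulation can be lifted to a convex
polyhedron with integer vertices, two of whose three coordinates are
polynomially bounded. We give a short proof of their theorem, which also
lowers the bounds on all three coordinates.

More precisely, a triangulation with $n$ vertices and shedding diameter
$\tau$ is realized in a $2n\times\binom n2\times(3n^3)^{\tau}$ grid, in place
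of $4n^3\times 8n^5\times(500n^8)^{\tau}$. The area of the underlying plane
drawing is of optimal order in the worst case.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By \emph{Steinitz's theorem}, the graphs of convex $3$-polytopes are the
$3$-connected planar graphs, and each of them has a realization with integer
vertices. How large these integers have to be is the \emph{Quantitative
Steinitz Problem}. The known upper bounds are exponential in
general~\cite{RRS}, and polynomial for stacked polytopes~\cite{DS}. Pak and
Wilson \cite[Theorem~4.2]{PW} realized every plane triangulation $G$ with $n$
vertices in a grid of size
\[
4n^3\times 8n^5\times(500n^8)^{\tau(G)}.
\]
Here $\tau(G)\le n$ is the \emph{shedding diameter}, which measures how many
rounds it takes to peel $G$ down to a boundary edge (see
$\S$\ref{ss:base} on this convention). Our Theorem~\ref{t:main} is their
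theorem with a smaller grid. It has the following consequence, which does not
mention~$\tau$.

\begin{cor}\label{c:all}
Every simplicial $3$-polytope with $n$ vertices has a realization in a
$2n\times\binom n2\times(3n^3)^n$ integer grid.
\end{cor}

The improvement carries over to the principal application in~\cite{PW}. It
concerns \emph{grid triangulations} of $[p\times q]$, that is, straight-line
triangulations of a rectangle with vertex set
$\{1,\dots,p\}\times\{1,\dots,q\}$.

\begin{cor}\label{c:grid}
If each triangle of a grid triangulation of $[p\times p]$ lies in some
$\ell\times\ell$ subgrid, then the triangulation can be realized by a convex
polyhedron in an $O(p^2)\times O(p^4)\times p^{O(\ell p)}$ integer grid.
\end{cor}

The proof in~\cite{PW}, which is the only earlier one we know, has two steps,
and we keep this plan. First $G$ is drawn so that it stays convex while its
vertices are removed in a prescribed order. Then the vertices are lifted to
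rapidly growing heights. Almost all of the work is in the first step. Pak and
Wilson build the drawing outward from an edge. To leave room for later
vertices, they form a tree on the edges of $G$, contract it, and realize the
result as an auxiliary triangulation. They then insert vertices by two
different rules, and bound the accumulated deviation of the slopes from those
of the auxiliary triangulation.

We build the drawing inward. Each vertex has a weight, which counts the vertex
and those hidden behind it. We make sure that the current boundary has, at each
vertex, a horizontal clearance and a change of slope matching this weight.
When a vertex is removed, both are shared out among the vertices it uncovers,
and Jensen's inequality puts the new boundary below the old one. There is one
rule, no auxiliary triangulation, and no accumulation of rounding errors. In
the second step, the heights are given by a closed formula.

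\smallskip

Section~\ref{s:def} fixes the notation. The drawing is constructed in
Section~\ref{s:draw} and lifted in Section~\ref{s:diam}, which completes the
proof of the main theorem. Section~\ref{s:grid} derives
Corollary~\ref{c:grid}, and Section~\ref{s:fin} contains remarks and further
credits.

\section{Definitions and basic results}\label{s:def}

\noindent
A \emph{plane triangulation} is a simple $2$-connected plane graph whose
bounded faces are triangles. By a \emph{face} we mean a bounded face. The
\emph{boundary} is the cycle around the unbounded region, and edges not on it
are \emph{interior}. A \emph{drawing} of a plane triangulation is a
straight-line embedding with the same faces. A drawing is the \emph{vertical
projection} of a convex polyhedron $P\subset\R^3$ if $(x,y,z)\mapsto(x,y)$
takes the vertices and the bounded facets of $P$ bijectively to the vertices
and the faces of the drawing. As in~\cite{PW}, the polyhedron is allowed to be
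unbounded. An $A\times B\times C$ \emph{integer grid} is the set of integer
points in an axis-parallel box with these side lengths.

Let $G$ be a plane triangulation, let $\ba=(a_1,\dots,a_n)$ be an ordering of
its vertices in which $a_1a_2$ is a boundary edge, and let $G_i$ be the
subgraph induced by $a_1,\dots,a_i$. We call $\ba$ a \emph{shedding sequence}
if, for $4\le i\le n$, the vertex $a_i$ is on the boundary of $G_i$ and
$G_{i-1}$ is a plane triangulation. The words \emph{earlier} and \emph{later}
refer to this ordering. Shedding sequences are the canonical orderings of
de~Fraysseix, Pach and Pollack, who showed that they exist.

\begin{lemma}[\cite{FPP}]\label{l:exist}
Each boundary edge of a plane triangulation is the edge $a_1a_2$ of some
shedding sequence.
\end{lemma}

Fix a shedding sequence. Join a new vertex $a_{n+1}$ to all boundary vertices
of $G$, to get a triangulation $G_{n+1}$ with boundary $a_1a_{n+1}a_2$. For
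$3\le i\le n+1$, the \emph{contour} $C_i$ is the path from $a_1$ to $a_2$ left
by deleting the edge $a_1a_2$ from the boundary of $G_i$. Let $C_2$ be the edge
$a_1a_2$ itself.

For $3\le i\le n+1$, the faces of $G_i$ at $a_i$ form a \emph{fan}
\[
a_iw_1w_2,\ \ a_iw_2w_3,\ \ \dots,\ \ a_iw_{k-1}w_k \qquad (k\ge2),
\]
where $w_1,a_i,w_k$ are consecutive on $C_i$. Deleting $a_i$ destroys exactly
these faces, so $C_{i-1}$ is obtained from $C_i$ by replacing $a_i$ with
$w_2,\dots,w_{k-1}$. We call these $k-2$ vertices the \emph{children}
of~$a_i$.

As $i$ decreases, each of $a_3,\dots,a_n$ enters the contour once, and stays
there until it is deleted. Hence it is a child of exactly one later vertex,
and we get a tree on $a_3,\dots,a_{n+1}$ with root $a_{n+1}$. The
\emph{weight} $m(v)$ is the number of vertices in the subtree rooted at $v$.
Thus
\begin{equation}\label{e:weight}
m(a_i)=1+m(w_2)+\dots+m(w_{k-1}),\qquad m(a_{n+1})=n-1.
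\end{equation}
We also set $m(a_1)=m(a_2)=1$.

\section{Drawing the triangulation from the outside in}\label{s:draw}

\subsection{Removing One Vertex}
A \emph{chain} is a polygonal path in $\R^2$ whose vertices have strictly
increasing $x$-coordinates. We regard it also as the graph of a piecewise
linear function. Its \emph{bend} at an inner vertex is the slope to the left
of the vertex minus the slope to the right. A chain with vertices in $\Z^2$,
carrying positive integer weights $m(v)$, is \emph{good} if
\begin{enumerate}
\item[(A)] $x(v)-x(u)\ge m(u)+m(v)$ whenever $v$ is the vertex following $u$;
\item[(B)] the bend at each inner vertex $v$ is greater than $m(v)-1$.
\end{enumerate}
In particular, all bends of a good chain are positive, so it is concave.

\begin{lemma}\label{l:step}
Let $k\ge2$, let $w_1,a,w_k$ be consecutive vertices of a good chain, and let
$m_2,\dots,m_{k-1}$ be positive integers with sum $m(a)-1$. Then $a$ can be
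replaced with points $w_2,\dots,w_{k-1}$ of weights $m_2,\dots,m_{k-1}$, so
that the new chain is good and runs strictly below the old one between $w_1$
and~$w_k$.
\end{lemma}

\begin{proof}
Translate so that $x(a)=0$, and write $M=m(a)-1$, $x_1=x(w_1)$ and
$x_k=x(w_k)$. All sums below are over $1<j<k$. Cut $[-M,M]$ into consecutive
intervals of lengths $2m_2,\dots,2m_{k-1}$, and let $x_2,\dots,x_{k-1}$ be
their midpoints. These integers will be the $x$-coordinates of the new
vertices. The old chain has $x_1<-M-m(w_1)$ and $x_k>M+m(w_k)$, so the new
chain will satisfy~(A). Moreover,
\begin{equation}\label{e:mean}
\sum m_jx_j=\frac12\int_{-M}^{M}t\,dt=0.
\end{equation}

For $x_1<s<x_k$ and $x_1\le t\le x_k$, put
\[
T_s(t)=\frac{\min\{(t-x_1)(x_k-s),\ (s-x_1)(x_k-t)\}}{x_k-x_1}.
\]
As a function of $t$, this is the tent that vanishes at $x_1$ and $x_k$ and
has bend $1$ at $s$. As a function of $s$, it is a minimum of two affine
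functions, hence concave. Let $\lambda$ be the affine function whose graph
contains $w_1$ and $w_k$. Between these two points the old chain is
$\lambda+bT_0$, where $b>M$ is its bend at $a$. Define
\[
g=\lambda+\sum m_jT_{x_j},\qquad
w_j=\bigl(x_j,\lfloor g(x_j)\rfloor\bigr)\quad(1<j<k).
\]
By \eqref{e:mean} and Jensen's inequality in the variable $s$,
\[
\sum m_jT_{x_j}(t)\ \le\ MT_0(t)\ <\ bT_0(t)\qquad\text{for } x_1<t<x_k.
\]
(If $k=2$, the first inequality reads $0\le0$.) So $g$ is strictly below the
old chain on this interval. The same holds for the new chain, since we rounded
down.

It remains to check (B). The bends at $w_1$ and $w_k$, where defined, have
increased, because the chain between them was lowered. For $1<j<k$, the bend
of $g$ at $x_j$ is $m_j$. Rounding lowers each vertex by an amount in $[0,1)$,
and each edge has horizontal length at least $2$ by~(A). Hence each slope
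changes by less than $1/2$, and the bend at $w_j$ is greater than $m_j-1$.
\end{proof}

\subsection{The Grid Drawing}
Let $\Delta$ be the triangle with corners $(0,0)$, $(2n,0)$ and
$\bigl(n,\binom n2\bigr)$. Its area is less than $n^3/2$.

\begin{thm}\label{t:draw}
Let $G$ be a plane triangulation with shedding sequence $(a_1,\dots,a_n)$.
Then $G$ has a drawing with vertices in $\Delta\cap\Z^2$ such that
\begin{enumerate}
\item[(i)] for $3\le i\le n$, the contour $C_i$ is a chain with positive
bends, so that $G_i$ fills a strictly convex polygon;
\item[(ii)] the latest vertex of each face lies strictly above the
(non-vertical) line through the other two.
\end{enumerate}
\end{thm}

\begin{proof}
Put $a_1=(0,0)$, $a_2=(2n,0)$ and $a_{n+1}=\bigl(n,\binom n2\bigr)$. The chain
$C_{n+1}$ has weights $1,n-1,1$, two edges of horizontal length $n$, and bend
$n-1$, so it is good. By \eqref{e:weight}, we can apply Lemma~\ref{l:step} to
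$a_{n+1},a_n,\dots,a_3$ in turn, replacing each with its children. This places
every vertex once, and makes all of $C_{n+1},C_n,\dots,C_2$ good chains. They
descend from the top of $\Delta$ to its base, so they lie in~$\Delta$.

Consider the fan of $a_i$. Since $C_{i-1}$ is concave, $w_1$ and $w_k$ lie on
or below each line $w_jw_{j+1}$. If $a_i$ did too, then so would the whole
path $w_1a_iw_k$. But this path passes strictly above the midpoint of
$w_jw_{j+1}$. Hence $a_i$ is strictly above the line, which is~(ii).

Consequently, as $j$ increases, the ray from $a_i$ through $w_j$ turns
strictly counterclockwise within the convex angle $w_1a_iw_k$. The fan of
$a_i$ therefore triangulates the polygon between $C_{i-1}$ and $C_i$.
Attaching these fans for $i=3,\dots,n$, each on top of the previous contour,
gives a drawing of~$G$.
\end{proof}

\section{The shedding diameter and the lifting}\label{s:diam}

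\noindent
Given a shedding sequence $\ba$, let $\tau(v)$ be the largest number of
vertices on a path in $G$ that ends at $v$ and has increasing indices. Thus
\begin{equation}\label{e:tau}
\tau(u)<\tau(v)\quad\text{whenever $u$ is an earlier neighbor of $v$.}
\end{equation}
The \emph{shedding diameter} $\tau(G)$ of Pak and Wilson is the minimum of
$\max_v\tau(v)$ over the shedding sequences of~$G$.

Let $h$ be a continuous function on a drawing of $G$ that is affine on each
face. We say that $h$ \emph{folds upward} at an interior edge if the affine
extension of $h$ from one of the two adjacent faces is strictly smaller than
$h$ at the third vertex of the other. Equivalently, the slope of $h$ along a
line increases strictly when the line crosses the edge. This property is not
affected by adding an affine function to~$h$.

\begin{lemma}\label{l:fold}
Draw $G$ as in Theorem~\ref{t:draw}. Set $h(v)=(3n^3)^{\tau(v)}$ at each
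vertex, and extend $h$ affinely over each face. Then $h$ folds upward at every
interior edge.
\end{lemma}

\begin{proof}
Let $e$ be an interior edge. Of the four vertices of the two faces at $e$, let
$a=a_i$ be the latest, and let $S$ consist of the other three. In terms of the
fan of $a$, there are two possibilities.

\smallskip\noindent
\emph{Case 1:} $e=w_jw_{j+1}$ and $S=\{w_j,w_{j+1},u\}$ is a face. By (ii),
the vertex $a$ is above the line of $e$, so $u$ is below it. By (ii) again,
$u$ is not the latest vertex of $S$, so it is an earlier neighbor of $w_j$ or
of $w_{j+1}$.

\smallskip\noindent
\emph{Case 2:} $e=aw_j$ with $1<j<k$, and $S=\{w_{j-1},w_j,w_{j+1}\}$. Then
$a$ is strictly above the line $w_{j-1}w_j$ by (ii), while $w_{j+1}$ is
strictly below it by (i) applied to $C_{i-1}$.

\smallskip
In both cases $S$ spans a lattice triangle, of area at least $1/2$, and
\eqref{e:tau} gives $0<h(v)\le h(a)/(3n^3)$ for all $v\in S$. The three
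barycentric coordinates of $a$ with respect to $S$ are ratios of signed areas
of triangles in $\Delta$, so their absolute values are less than $n^3$. Hence
the affine function $\varphi$ that agrees with $h$ on $S$ satisfies
\[
\varphi(a)\ <\ 3\cdot n^3\cdot\frac{h(a)}{3n^3}\ =\ h(a).
\]
Thus $h-\varphi$ is zero on $S$ and positive at $a$. In Case~1, this says that
it folds upward at $e$. In Case~2, its affine extension from the face
$aw_{j-1}w_j$ is zero on the line $w_{j-1}w_j$ and positive above it. So the
extension is negative at $w_{j+1}$, where $h-\varphi$ is zero, and the fold is
again upward.
\end{proof}

\begin{thm}\label{t:main}
Every plane triangulation $G$ with $n$ vertices has a drawing that is the
vertical projection of a convex $3$-polyhedron whose vertices lie in an
integer grid of size
\[
2n\times\binom n2\times(3n^3)^{\tau(G)}.
\]
In particular, they lie in a $4n^3\times8n^5\times(500n^8)^{\tau(G)}$ grid.
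\end{thm}

\begin{proof}
Take a shedding sequence attaining $\tau(G)$. Let $Q$ be the convex polygon
filled by the drawing of Theorem~\ref{t:draw}, and let $h\colon Q\to\R$ be as
in Lemma~\ref{l:fold}. By that lemma, $h$ is convex on every segment in $Q$
that avoids the vertices. By continuity it is convex on $Q$, so
\[
P=\{(x,y,z)\mid (x,y)\in Q,\ z\ge h(x,y)\}
\]
is a convex polyhedron. Adjacent faces lift to different planes, so the
bounded facets of $P$ are exactly the lifted faces of $G$. The vertices of $P$
are the integer points $(v,h(v))$, where $v\in\Delta$ is a vertex of the
drawing and $0<h(v)\le(3n^3)^{\tau(G)}$.
\end{proof}

Suppose that $n\ge4$ and $Q$ is a triangle. As $h$ is convex and not affine,
all other vertices of $P$ lie strictly below the plane through the lifted
corners of $Q$. The part of $P$ on or below this plane is a simplicial
polytope with graph $G$. Since $\tau(G)\le n$, this proves
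Corollary~\ref{c:all}.

\section{Grid triangulations}\label{s:grid}

\noindent
For this application only, we use a result of Pak and Wilson. Let $G$ be a
grid triangulation of $[p\times q]$ in which the endpoints of each edge lie in
a common $\ell\times\ell$ subgrid. Then $\tau(G)\le6\ell(p+q)$ by
\cite[Theorem~5.1]{PW}. (The sequence built there can be taken to have
$a_1a_2$ on the boundary. Its first two stages keep the bottom row of vertices,
and the estimate for its third stage holds for any order of shedding, so one
can finish with Lemma~\ref{l:exist}.) By Theorem~\ref{t:main}, such a
triangulation is realized in a grid of size
\[
2pq\times\binom{pq}{2}\times\bigl(3p^3q^3\bigr)^{6\ell(p+q)}.
\]
The case $p=q$ gives Corollary~\ref{c:grid}.

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:base}
We made it part of the definition of a shedding sequence that $a_1a_2$ is a
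boundary edge of $G$. In~\cite{PW} this condition is not written in the
definition. It is a hypothesis of their drawing theorem (Theorem~3.3 there),
which the proof of their main theorem applies to a sequence attaining
$\tau(G)$. So our $\tau(G)$ is the parameter for which their theorem is
proved. Admitting sequences that start at an interior edge may give a smaller
minimum. Neither their argument nor ours covers that variant, and we make no
claim about it.

\subsection{}
The idea of keeping every $G_i$ convex, and then letting the heights grow by a
polynomial factor at each level of $\tau$, is due to Pak and Wilson.
Lemma~\ref{l:fold} is a non-recursive form of their lifting argument, and the
passage from local to global convexity is standard (see~\cite{DRS}). The tree
in Section~\ref{s:def} is one of the three trees of a Schnyder wood~\cite{S}.
Allotting space according to subtree sizes is a familiar device in graph
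drawing. For stacked polytopes, Demaine and Schulz~\cite{DS} also work from
the outside in, with weights on a tree followed by rounding. The new
ingredient here is Lemma~\ref{l:step}, with its conditions (A) and~(B).

\subsection{}
The area $O(n^3)$ in Theorem~\ref{t:draw} is optimal up to a constant factor.
Indeed, if all vertices of $G$ are on the boundary, then the drawing is a
strictly convex lattice $n$-gon, and such a polygon has area $\Omega(n^3)$ by
a theorem of Andrews~\cite{An}. See~\cite{BR} for the related problem of
drawing a $3$-connected plane graph with strictly convex faces.

\subsection{}
Pak and Wilson conjecture that triangulations can be realized with all three
coordinates polynomial in $n$. Our heights are still exponential in $\tau(G)$,
so the proof above does not settle this conjecture.

\end{document}
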